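# A one-identity proof of the Clouâtre–Ostermann–Ransford conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Badea, O'Loughlin and Virtanen proved that a bounded unital homomorphism from a uniform algebra into $B(\mathcal H)$ has norm at most $2$ if its symmetrisation by a unital antilinear map is contractive. We give a short, self-contained proof, valid on every Hilbert space, by computing the constant term of one Fourier series. It uses no dilation, representing measure, norming vector, diagonalisation or approximation argument.

## 1. Introduction

A *uniform algebra* is a closed unital subalgebra $\mathcal A$ of $C(X)$, where $X$ is compact Hausdorff, with the supremum norm. Throughout, $\mathcal H$ is an arbitrary complex Hilbert space and $\operatorname{Re}Y=(Y+Y^*)/2$.

**Theorem 1** ([BOV, Theorem 2.1]). *Let $\mathcal A$ be a uniform algebra, $\theta:\mathcal A\to B(\mathcal H)$ a bounded unital homomorphism, and $\alpha:\mathcal A\to\mathcal A$ a bounded antilinear map with $\alpha(1)=1$. If the linear map*
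$$\Phi(h)=\tfrac12\bigl(\theta(h)+\theta(\alpha(h))^*\bigr)$$
*is contractive, then $\|\theta\|\le 2$.*

### Previous results

Clouâtre, Ostermann and Ransford [COR] conjectured Theorem 1 for finite-dimensional $\mathcal H$ and contractive $\alpha$. They proved the bound $1+\sqrt2$ and showed that their conjecture implies Crouzeix's conjecture.

Crouzeix's conjecture was proved in 2026 by Jin [J] and by Lorist and Schwenninger [LS]; see also Luo [Lu]. Jin obtained Theorem 1 in finite dimensions when $\theta(\mathcal A)$ is semisimple. Lorist and Schwenninger obtained it when $\Phi$ is completely positive.

Badea, O'Loughlin and Virtanen [BOV] proved the general case. They combined the operator-valued Herglotz theorem, Naimark's dilation theorem and the perturbation lemma of [LS]. Åhag, Czyż and Virtanen [ACV, §7], again using a dilation, removed the boundedness assumptions and allowed more general algebras.

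### What is new

The contribution of this note is the proof. Given $\|f\|\le1$, consider the Gramian
$$\Gamma=\sum_{k\ge1}4^{-k}\,\theta(f)^{*k}\theta(f)^k,$$
which comes from Jin's work. For each $\lambda>1$ we write down operator functions $K$ and $F$ on the unit circle $\mathbb T$, with $\operatorname{Re}K$ uniformly positive, such that
$$\int_{\mathbb T}F^*KF=(\lambda I-\Gamma)\,C_0$$
for a bounded operator $C_0$. This forces $\lambda I-\Gamma$ to be invertible, so $\Gamma\le I$. On the right-hand side, $\alpha$ appears only in $C_0$, which never has to be estimated.

Section 2 is the complete proof. Section 3 compares it with earlier arguments. Section 4, which is not needed for Theorem 1, shows that the same computation gives the perturbation lemma of [LS] and the extension in [ACV].

## 2. Proof of Theorem 1

We write $\int_{\mathbb T}$ for the mean over $|z|=1$. All series in $z$ below converge absolutely in norm. They may therefore be multiplied term by term, and the mean of each is its constant term.

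Fix $f\in\mathcal A$ with $\|f\|\le1$, and put
$$T=\theta(f),\qquad S=\tfrac12T,\qquad \Gamma=\sum_{k\ge1}S^{*k}S^k .$$
The series converges because $\|S^k\|\le2^{-k}\|\theta\|$. Since $0\le\frac14T^*T\le\Gamma$, and the norm of a positive operator lies in its spectrum, it suffices to show that $\lambda I-\Gamma$ is invertible for every $\lambda>1$. Fix such a $\lambda$ and set
$$t=\frac{\lambda+1}{2\lambda}<1 .$$

**Step 1: a function with positive real part.** For $z\in\mathbb T$ let $g_z=(1-tzf)^{-1}=\sum_{n\ge0}t^nz^nf^n\in\mathcal A$, and define
$$K(z)=\theta\bigl(g_z+\alpha(g_z)-1\bigr)=(I-tzT)^{-1}+\sum_{n\ge1}t^nz^{-n}\,\theta(\alpha(f^n)). \tag{1}$$
Since $\mathcal A$ is commutative, $K(z)$ commutes with $S$.

For a complex number $u$ with $|u|\le t$ we have
$$\Bigl|\frac{1-t^2}{1-u}-1\Bigr|=\frac{|u-t^2|}{|1-u|}\le t, \tag{2}$$
because $t^2|1-u|^2-|u-t^2|^2=(1-t^2)(t^2-|u|^2)$. Thus $\|(1-t^2)g_z-1\|\le t$. As $\Phi$ is unital and contractive, $\|(1-t^2)\Phi(g_z)-I\|\le t$, and so $\operatorname{Re}\Phi(g_z)\ge(1+t)^{-1}I$. Hence
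$$\operatorname{Re}K(z)=2\operatorname{Re}\Phi(g_z)-I\ \ge\ \delta I,\qquad \delta=\frac{1-t}{1+t}>0. \tag{3}$$

**Step 2: the identity.** Let
$$F(z)=\lambda I-\sum_{k\ge1}z^kS^k,\qquad\text{and write}\qquad K(z)F(z)=\sum_{k\in\mathbb Z}z^kC_k .$$
By the choice of $t$,
$$(I-zS)F(z)=\lambda I-(\lambda+1)zS=\lambda(I-tzT). \tag{4}$$
Since $K(z)$ commutes with $S$, it follows that
$$(I-zS)K(z)F(z)=\lambda K(z)(I-tzT).$$
By (1), the right-hand side contains no positive power of $z$. Hence $C_k=SC_{k-1}$ for $k\ge1$, that is, $C_k=S^kC_0$. Therefore
$$\int_{\mathbb T}F^*KF=\lambda C_0-\sum_{k\ge1}S^{*k}C_k=(\lambda I-\Gamma)\,C_0. \tag{5}$$

**Step 3: conclusion.** We have $\int_{\mathbb T}F^*F=\lambda^2I+\Gamma\ge\lambda^2I$. So (3) and (5) give, for every unit vector $x$,
$$\delta\lambda^2\le\operatorname{Re}\int_{\mathbb T}\langle KFx,Fx\rangle=\operatorname{Re}\langle C_0x,(\lambda I-\Gamma)x\rangle\le\|C_0\|\,\|(\lambda I-\Gamma)x\| .$$
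The self-adjoint operator $\lambda I-\Gamma$ is thus bounded below, hence invertible. $\qquad\blacksquare$

## 3. Comparison with earlier proofs, and credit

**The dilation route.** The proof in [BOV] obtains positivity from the Hahn–Banach theorem. It then constructs an operator-valued Herglotz measure, dilates it by Naimark's theorem, and applies [LS, Lemma 1]. The proof of that lemma has four further stages:

1. pass to an ultrapower to obtain a norming vector;
2. complete a square for each power of the operator;
3. sum the resulting inequalities with geometric weights;
4. compare the sum with a second estimate of an error vector.

Looi [Lo, §2] gives a streamlined iteration of this kind for the numerical range of a matrix. It also uses a positive operator-valued measure and a norming vector.

In Section 2, the scalar inequality (2) supplies the positivity. Steps 2 and 3 replace the Herglotz theorem, the dilation and the whole perturbation lemma.

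**The sampling route.** Jin's method, as presented in [ACV, §3], diagonalises a matrix. It then samples a positive Herglotz kernel at the origin and at multiples of the conjugate eigenvalues, with vectors chosen to cancel the commuting correction term. What remains is a Lyapunov-type inequality involving two different Gramians. One compares these Gramians and tests the inequality on an eigenvector. For Crouzeix's inequality, general matrices are then reached by perturbation. In the abstract setting, Jin's result covers the finite-dimensional semisimple case.

The present proof owes two ideas to Jin: to bound $\Gamma$ rather than $T$, and to test positivity against an expression built from $(I-zT/2)^{-1}$ and a constant. The use of all powers of $f$, together with commutativity, is common to [J] and [LS].

The new point is (4). The radius $t$ is tied to the spectral parameter $\lambda$ so that $F$ contains the factor $I-tzT$, which cancels the resolvent in $K$. The *entire* integral then factors through $\lambda I-\Gamma$, and no remainder is left to analyse. This removes the second Gramian and the Lyapunov inequality. Since (5) is an operator identity, eigenvectors and dimension play no role.

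**Other work.** The complete Crouzeix inequality has been proved by OpenAI [O]; see also Putinar and Tsikalas [PT]. Those arguments use Faber polynomials or auxiliary Hilbert spaces of functions on a plane domain, which the hypotheses of Theorem 1 do not supply. My descriptions of [J] and [O] follow the accounts in [ACV], [BOV] and [PT]. I have not been able to consult [Lu], which [BOV] cites as a proof of Crouzeix's conjecture itself.

## 4. What else the computation gives

Steps 2 and 3 use only the form of the series (1), its commutation with $T$, and positivity. They therefore prove the following statement. For functions bounded by one on a numerical range, inequality (6) is in [ACV], building on [J].

**Proposition 2.** *Let $T\in B(\mathcal H)$ have spectral radius at most $1$. Let $E_1,E_2,\ldots\in B(\mathcal H)$ commute with $T$ and satisfy $\limsup_n\|E_n\|^{1/n}\le1$. Suppose that*
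$$L(w)=(I-wT)^{-1}+\sum_{n\ge1}\bar w^{\,n}E_n$$
*satisfies $\operatorname{Re}L(w)\ge0$ for $|w|<1$. Then*
$$\sum_{k\ge0}\tau^{2k}T^{*k}T^k\le\frac1{1-\tau}\,I\qquad(0<\tau<1). \tag{6}$$
*In particular, taking $\tau=\frac12$ gives $\|T\|\le2$.*

*Proof.* Put $S=\tau T$ and $\Gamma=\sum_{k\ge1}S^{*k}S^k$. Let $\lambda>\tau/(1-\tau)$. Then $t=\tau(\lambda+1)/\lambda<1$, and (4) holds with this $t$. Put $K(z)=L(tz)$.

For a unit vector $x$, the function $\operatorname{Re}\langle L(w)x,x\rangle$ is harmonic and nonnegative on the disc, and equals $1$ at $0$. Harnack's inequality therefore gives $\operatorname{Re}K(z)\ge\frac{1-t}{1+t}I$.

Steps 2 and 3 now apply word for word, so $\lambda I-\Gamma$ is invertible. Hence $\Gamma\le\frac{\tau}{1-\tau}I$, which is (6). $\qquad\blacksquare$

**Corollary 3** ([LS, Lemma 1]). *Let $T\in B(\mathcal H)$, let $Q$ be a contraction on a Hilbert space $\mathcal K$, and let $V:\mathcal H\to\mathcal K$ be an isometry. If the operators $E_n=2V^*Q^{*n}V-T^{*n}$, $n\ge1$, are uniformly bounded and commute with $T$, then $\|T\|\le2$.*

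*Proof.* The operator $T$ is power bounded, and
$$\operatorname{Re}L(w)=V^*\operatorname{Re}\bigl[(I+wQ)(I-wQ)^{-1}\bigr]V\ge0 .$$
Apply Proposition 2. $\qquad\blacksquare$

A unital Banach algebra *satisfies von Neumann's inequality* if $\|p(f)\|\le\max_{|z|\le1}|p(z)|$ for all polynomials $p$ and all $f$ with $\|f\|\le1$.

**Corollary 4** ([ACV, §7]). *Let $\mathcal A$ be such an algebra, $\theta:\mathcal A\to B(\mathcal H)$ a unital homomorphism with commutative range, and $\alpha:\mathcal A\to\mathcal A$ a unital antilinear map. Neither map is assumed bounded. If $\Phi$ is contractive, then $\|\theta\|\le2$.*

*Proof.* Let $\|f\|\le1$. Since $\theta$ preserves inverses, $T=\theta(f)$ has spectral radius at most $1$. The operators
$$E_n=\theta(\alpha(f^n))=2\Phi(f^n)^*-T^{*n}$$
commute with $T$ and satisfy $\|E_n\|\le2+\|T^n\|$. By continuity of $\Phi$,
$$\operatorname{Re}L(w)=\operatorname{Re}\Bigl(I+2\sum_{n\ge1}w^n\Phi(f^n)\Bigr)=2\operatorname{Re}\Phi\bigl((1-wf)^{-1}\bigr)-I .$$
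Put $t=|w|$. By (2) and von Neumann's inequality, applied to Taylor polynomials, $\|(1-t^2)(1-wf)^{-1}-1\|\le t$. As in Step 1, this gives $\operatorname{Re}L(w)\ge0$. Apply Proposition 2. $\qquad\blacksquare$
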